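# The Moduli of $\mathcal N=(2,2)$ Supersymmetric Backgrounds on Two-Manifolds and Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the rigid supersymmetric backgrounds of two-dimensional $\mathcal N=(2,2)$ theories with a vector-like $R$-symmetry on closed oriented surfaces and orbifolds, assuming one supercharge and no isometry. Apart from the topological twists, a background is a factorization of the metric into two null one-forms with poles. Such factorizations exist only on the torus, the sphere and spindles, and there they exist for every metric. We then divide by $Q$-exact deformations at the non-linear level. Each branch on the sphere or on a spindle has exactly two complex moduli, and the torus backgrounds are labelled by a non-negative integer. Every class contains a background with two supercharges. In particular, a sphere with an arbitrary metric and no $R$-symmetry flux has the partition function of a round sphere of complex radius.

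## 1. Introduction

Localization has led to many exact results for two-dimensional $\mathcal N=(2,2)$ theories in curved space. They include partition functions on round and squashed spheres [1–3], on the $\Omega$-deformed sphere [4, 5] and on spindles [6, 7]. These computations rely on two supercharges and a rotational isometry, but supersymmetry itself requires much less. In this paper we find all the backgrounds that preserve a single supercharge, and we determine which of their features can affect the partition function.

We consider theories with a vector-like $R$-symmetry. In the approach of Festuccia and Seiberg [8], a background on $\Sigma$ consists of a Riemannian metric, a complex $R$-symmetry gauge field $A$ and two complex scalars $\mathcal H,\widetilde{\mathcal H}$, the dual graviphoton field strengths. These fields must admit a generalized Killing spinor $\zeta=(\zeta_-,\zeta_+)$. Closset and Cremonesi [9] showed that only the topological twist [10] survives at genus $\mathbf g>1$, and that the $R$-symmetry flux through the sphere is $0$ or $\pm1$. Their sphere backgrounds depend on arbitrary functions, subject to conditions on the metric at the poles. They set the torus aside.

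Later work has gone further in the presence of extra symmetry. Bae, Imbimbo, Rey and Rosa [11] classified backgrounds with two supercharges obeying a reality condition. They found new solutions with graviphoton flux and organized them by equivariant cohomology; see also [12]. Ferrero, Gauntlett and Sparks [13] showed that rotationally symmetric spindles admit only the "twist" and the "anti-twist". Gomis and Lee [3] showed that the sphere partition function is unchanged by a family of rotationally symmetric squashings. For superconformal theories, its dependence on the background follows from the super-Weyl anomaly [14]. In three and four dimensions, the dependence of a general theory on a background with one supercharge was worked out in [15, 16]. Here we solve the corresponding two-dimensional problem, in which the zeros of $\zeta_\pm$ play the main role.

Let $\Sigma$ be a closed oriented orbifold with Euler characteristic $\chi$, and let $m=\frac1{2\pi}\int dA$. We write $S^2(n_1,n_2)$ for the sphere with cone points of orders $n_1,n_2\geq1$, which includes the smooth sphere and the teardrop. Our results are as follows.

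1.) Apart from the $A$-twist and its parity image, supersymmetric backgrounds exist only on the smooth torus and on $S^2(n_1,n_2)$. On these spaces they exist for every metric, and we describe all of them explicitly.

2.) Modulo $Q$-exact deformations, and up to parity, the backgrounds are classified by the following table.

| $\Sigma$ | Branch | $m$ | Moduli |
|---|---|---|---|
| any | $A$-twist | $-\chi/2$ | $\int\widetilde{\mathcal H}\,\mathrm{vol}\in\mathbb C$ |
| $T^2$ | $\zeta_+\zeta_-\neq0$ | $0$ | $k\in\mathbb Z_{\geq0}$ |
| $S^2(n_1,n_2)$ | anti-twist | $\frac1{2n_1}-\frac1{2n_2}$ | $(\lambda,\log R)\in\mathbb C^*\times\mathbb C$ |
| $S^2(n_1,n_2)$ | twist | $-\frac1{2n_1}-\frac1{2n_2}$ | $(\epsilon,\nu)\in\mathbb C^2$ |

In the last row $\epsilon\sim-\epsilon$ if $n_1=n_2$, and the locus $\epsilon=0$ is identified with the $A$-twist.

3.) Every class contains a background with two supercharges. The partition function depends only on the moduli, and it does so holomorphically. For instance, a smooth sphere with $m=0$ and any metric is equivalent to a round sphere of complex radius $R$, where
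$$R^2=-\frac1{\widetilde{\mathcal H}(p_1)\,\mathcal H(p_2)}\tag{1.1}$$
and $p_1,p_2$ are the zeros of $\zeta_+,\zeta_-$.

The classification is a statement in differential geometry. Its consequences for partition functions rest on the Ward identities of background supergravity, under the standard assumptions listed in section 4.1.

Section 2 describes all backgrounds with one supercharge, and section 3 constructs model backgrounds with two. In section 4 we identify the $Q$-exact deformations, and in section 5 we use them to reduce every background to a model. Section 6 adds background multiplets and evaluates the free chiral multiplet, which depends on all the sphere moduli. Conventions and some formulas from [9] are collected in Appendix A.

## 2. Backgrounds Preserving One Supercharge

Let $\Sigma$ be closed, connected and oriented, of genus $\mathbf g$. We denote by $n_p$ the order of a cone point $p$, with $n_p=1$ at ordinary points. Near $p$ we use a conformal uniformizing coordinate $z\sim e^{2\pi i/n_p}z$ centered at $p$. "Smooth" always means smooth in $z$ and equivariant. The function $w=z^{n_p}$ is a local coordinate on the underlying surface.

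### 2.1. The Killing Spinor Equations

We write $ds^2=e^1e^{\bar1}$, with $e^1=\rho\,dz$ and $e^{\bar1}=\rho\,d\bar z$. The Killing spinors of $R$-charge $+1$ and $-1$ satisfy [9]
$$D_1\zeta_-=0,\quad D_{\bar1}\zeta_-=\tfrac12\mathcal H\zeta_+,\quad D_1\zeta_+=\tfrac12\widetilde{\mathcal H}\zeta_-,\quad D_{\bar1}\zeta_+=0,\tag{2.1}$$
$$D_1\widetilde\zeta_-=0,\quad D_{\bar1}\widetilde\zeta_-=\tfrac12\widetilde{\mathcal H}\widetilde\zeta_+,\quad D_1\widetilde\zeta_+=\tfrac12\mathcal H\widetilde\zeta_-,\quad D_{\bar1}\widetilde\zeta_+=0.\tag{2.2}$$
The two systems are exchanged by $A\to-A$, $\mathcal H\leftrightarrow\widetilde{\mathcal H}$, so it is enough to study (2.1). By a *background* we mean smooth supergravity fields together with a chosen non-zero solution $\zeta$. Parity reverses the orientation and exchanges $\zeta_+\leftrightarrow\zeta_-$ and $\mathcal H\leftrightarrow\widetilde{\mathcal H}$.

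### 2.2. Zeros of the Killing Spinor

By (2.1), $\zeta$ is parallel for a smooth connection on a rank-two bundle. Hence $\zeta_+$ and $\zeta_-$ have no common zero.

The last equation in (2.1) has the form $\partial_{\bar z}\zeta_+=Y\zeta_+$ with $Y$ smooth. If we solve $\partial_{\bar z}y=Y$ locally, then $e^{-y}\zeta_+$ is holomorphic. Thus either $\zeta_+$ vanishes identically, or it has finitely many zeros, near each of which it is $z^k$ times a smooth non-vanishing function. The same holds for $\zeta_-$ with $\bar z^k$.

If $\zeta_-\equiv0$, a complexified gauge transformation sets $\zeta_+=1$, and
$$A=\tfrac12\omega,\qquad \mathcal H=0,\qquad \widetilde{\mathcal H}\ \text{arbitrary}.\tag{2.3}$$
This is the $A$-twist, which exists on any $\Sigma$. Its parity image has $\zeta_+\equiv0$. In the rest of this section neither component vanishes identically, and $P_\pm$ denotes the zero set of $\zeta_\pm$.

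We call a smooth function $F$ *admissible at $P_+$* if $\partial_{\bar z}F/\zeta_+$ is smooth. Near a zero of order $k$ this means $\partial_{\bar z}F=z^kY$ with $Y$ smooth. Solving $\partial_{\bar z}y=Y$ makes $F-z^ky$ holomorphic, so admissibility is equivalent to
$$F=(\text{polynomial in } z \text{ of degree}<k)+z^k\times(\text{smooth}).\tag{2.4}$$
The polynomial is unique, and hence $\mathbb Z_{n_p}$-invariant. We call the collection of these polynomials the *jet* $[F]_+$. It vanishes if and only if $F/\zeta_+$ is smooth.

Similarly, $F$ is *admissible at $P_-$* if $\partial_zF/\zeta_-$ is smooth, and its jet $[F]_-$ consists of polynomials in $\bar z$.

### 2.3. Factorizing the Metric

The ratio $u=\zeta_-/\zeta_+$ has spin one and no $R$-charge. Define the null one-forms
$$\alpha=u\,e^1,\qquad\beta=u^{-1}e^{\bar1},\qquad ds^2=\alpha\beta.\tag{2.5}$$
They are invariant under complexified frame rotations and gauge transformations. Away from $P_\pm$, the equations (2.1) are equivalent to
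$$A_z=-\tfrac12\omega_z-i\partial_z\log\zeta_-,\qquad A_{\bar z}=\tfrac12\omega_{\bar z}-i\partial_{\bar z}\log\zeta_+,\tag{2.6}$$
together with $\mathcal H=2\nabla_{\bar1}u$ and $\widetilde{\mathcal H}=2\nabla_1u^{-1}$. The last two relations can be written as
$$d\alpha=i\mathcal H\,\mathrm{vol},\qquad d\beta=-i\widetilde{\mathcal H}\,\mathrm{vol}.\tag{2.7}$$

Conversely, choose a metric and a spin-one field $u$ with two properties:

- $u$ is smooth and non-zero except at finitely many points, near each of which it is $z^{-k}$ or $\bar z^k$ times a smooth non-vanishing function.
- $d\alpha$ and $d\beta$ extend smoothly across those points.

Let $\zeta_+$ be the canonical section of the holomorphic line bundle whose divisor is the set of poles of $u$, and put $\zeta_-=u\zeta_+$. This fixes the $R$-symmetry bundle. The connection (2.6) is smooth because $\partial_z\bar z^k=\partial_{\bar z}z^k=0$, and (2.7) defines smooth $\mathcal H,\widetilde{\mathcal H}$. Any other choice of $\zeta_+$ differs by a complexified gauge transformation. Backgrounds up to gauge transformations are therefore the same as such factorizations of the metric.

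Near $P_+$ we have $\alpha=z^{-k}F\,dz$ with $F(0)\neq0$, and $d\alpha$ is smooth exactly when $F$ is admissible. By (2.4), $\alpha$ is then a meromorphic form plus a smooth form. Likewise $\beta$ is antimeromorphic plus smooth near $P_-$.

Let $\mathrm{Res}$ denote the coefficient of $dw/w$ or $d\bar w/\bar w$. At a zero of $\zeta_+$ with $k=1$ we have $\beta=\rho^2z\,d\bar z/F$, so $\widetilde{\mathcal H}(p)=2/F(0)$. Together with the parity image, this gives
$$\mathrm{Res}_p\,\alpha=\frac2{n_p\widetilde{\mathcal H}(p)}\quad(p\in P_+),\qquad \mathrm{Res}_p\,\beta=\frac2{n_p\mathcal H(p)}\quad(p\in P_-).\tag{2.8}$$

### 2.4. Global Properties

There is no non-zero invariant covector at a cone point, so every cone point belongs to $P_+\cup P_-$. Invariance of $z^{-k}F\,dz$ requires $k=1+n_pj_p$ for an integer $j_p\geq0$, and the same holds at $P_-$.

Near a zero, either $\alpha\propto w^{-1-j_p}dw$ or $\beta\propto\bar w^{-1-j_p}d\bar w$, with a continuous non-vanishing coefficient. Since $\alpha$ is a positive multiple of $\bar\beta$, the vector field dual to $\mathrm{Re}\,\alpha$ has index $1+j_p$ on the underlying surface in both cases. The Poincaré–Hopf theorem gives
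$$\sum_{p\in P_+\cup P_-}(1+j_p)=2-2\mathbf g.\tag{2.9}$$
This extends the degree argument of [9]. We call a zero simple if $j_p=0$ and double if $j_p=1$.

Every term on the left of (2.9) is positive. Therefore $\mathbf g\leq1$, there are no cone points if $\mathbf g=1$, and there are at most two if $\mathbf g=0$. Up to parity, the possibilities are:

- **Torus.** $\Sigma$ is smooth and $u$ is nowhere zero or infinite.
- **Anti-twist.** $\Sigma=S^2(n_1,n_2)$, with a simple zero $p_1$ of $\zeta_+$ and a simple zero $p_2$ of $\zeta_-$, where $n_{p_i}=n_i$.
- **Twist.** $\Sigma=S^2(n_1,n_2)$ and $\zeta_+$ has no zeros. Either $\zeta_-$ has two simple zeros, or there is at most one cone point and $\zeta_-$ has one double zero.

The bundle of $\zeta_+$ has degree $m+\chi/2=\sum_{P_+}k/n_p$, which gives the fluxes in the table.

Each case occurs for every metric. On the torus we may take any nowhere vanishing $u$. On $S^2(n_1,n_2)$, choose a global conformal coordinate $w\in\mathbb{CP}^1$ with the cone points among $0,\infty$, and write $ds^2=\rho_w^2\,dw\,d\bar w$.

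For the anti-twist, take $\alpha=F\,dw/w$, where $F>0$ equals $1$ near $w=0$ and $\rho_w^2|w|^2$ near $w=\infty$. For the twist, take $\beta=d\bar w/q$, where $q(\bar w)\partial_{\bar w}$ is any non-zero antiholomorphic vector field vanishing at the cone points. In both cases $\alpha$ or $\beta$ is closed near each of its poles, so the conditions of section 2.3 hold. In particular, the condition imposed in [9] on the metric at the poles is not necessary.

### 2.5. All Backgrounds with Given Zeros

Consider two backgrounds on $S^2(n_1,n_2)$ with the same conformal structure, and with the same zeros of $\zeta_\pm$ counted with their orders. The ratio $\alpha'/\alpha$ is smooth and nowhere zero. Since the underlying surface is simply connected,
$$\alpha'=e^a\alpha,\qquad\beta'=e^b\beta,\qquad a+b\ \text{real}.\tag{2.10}$$
The smooth functions $a,b$ are unique up to $(a,b)\to(a+2\pi i,\,b-2\pi i)$.

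We have $d\alpha'=e^a(d\alpha+da\wedge\alpha)$, and similarly for $\beta'$. Hence (2.10) defines a background if and only if $a$ is admissible at $P_+$ and $b$ is admissible at $P_-$. This completes the list of backgrounds. The rescalings (2.10) are super-Weyl transformations, in the sense of [14], that preserve $\zeta$.

## 3. Backgrounds Preserving Two Supercharges

### 3.1. The Second Killing Spinor

Given $\widetilde\zeta$, define $K_1=\zeta_-\widetilde\zeta_-$ and $K_{\bar1}=-\zeta_+\widetilde\zeta_+$. Away from $P_\pm$, and using (2.1), the equations (2.2) become
$$\nabla_1K_1=\nabla_{\bar1}K_{\bar1}=0,\qquad\nabla_{\bar1}K_1=-\nabla_1K_{\bar1}=\tfrac12\big(u^{-1}\mathcal HK_1-u\widetilde{\mathcal H}K_{\bar1}\big).\tag{3.1}$$
For a Killing vector $K$ one has $(\mathcal L_K\alpha)_1=\mathcal HK_1-u^2\widetilde{\mathcal H}K_{\bar1}+2u\nabla_1K_{\bar1}$. Thus (3.1) says that $K$ is a complex Killing vector that preserves $\alpha$.

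Conversely, such a $K$ defines $\widetilde\zeta$ away from $P_\pm$. It extends smoothly across a zero, as one sees by parallel transport along rays from a nearby point. A second supercharge of opposite $R$-charge therefore exists precisely when $\alpha$ is preserved by a non-zero Killing vector. For a generic metric it does not exist.

We now construct symmetric backgrounds that will serve as models. On the smooth sphere they fall within the two-supercharge ansatz of [9]; compare also [11]. We fix a reference metric
$$ds_0^2=f^2d\theta^2+\sin^2\theta\,d\varphi^2,\qquad\frac{dw}w=\frac{f\,d\theta}{\sin\theta}+i\,d\varphi.\tag{3.2}$$
Here $f$ is a smooth positive function of $\cos\theta$, equal to $n_1$ at $\theta=0$ and to $n_2$ at $\theta=\pi$. On the smooth sphere we take $f=1$. Near either pole, $\cos\theta$ is a smooth function of $|z|^2$.

### 3.2. The Anti-Twist

The forms
$$\alpha_0=-i(1+\cos\theta)\frac{dw}w,\qquad\beta_0=i(1-\cos\theta)\frac{d\bar w}{\bar w}\tag{3.3}$$
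factorize (3.2), with $\mathcal H=\widetilde{\mathcal H}=i/f$. The function $\cos\theta$ is admissible at both poles. We therefore have a family of backgrounds
$$\alpha=e^h\alpha_0,\qquad\beta=e^{-h}\beta_0,\qquad h=\log\lambda+\log R\,\cos\theta,\tag{3.4}$$
with $(\lambda,\log R)\in\mathbb C^*\times\mathbb C$. They are invariant under $\partial_\varphi$ and preserve two supercharges. From (2.8),
$$\widetilde{\mathcal H}(p_1)=\frac i{n_1\lambda R},\qquad\mathcal H(p_2)=\frac{i\lambda}{n_2R}.\tag{3.5}$$

### 3.3. The Twist

Let $q=q^{\bar z}\partial_{\bar z}$ be an antiholomorphic vector field on $S^2(n_1,n_2)$, and let $\mu_q$ be its divergence in the metric (3.2). Then
$$\mu_q=\rho^{-2}\partial_{\bar z}(\rho^2q^{\bar z}),\qquad\partial_z\mu_q=-\tfrac12\kappa\rho^2q^{\bar z},\tag{3.6}$$
where $\kappa$ is the Gaussian curvature. So $\mu_q$ is admissible at the zeros of $q$. For $\nu\in\mathbb C$, define the background $B(q,\nu)$ by $\beta=2e^{-\nu\mu_q}d\bar z/q^{\bar z}$. Explicitly,
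$$\begin{aligned}&\zeta_+=1,\qquad\zeta_-=\tfrac12e^{\nu\mu_q}\rho\,q^{\bar z},\qquad A=\tfrac12\omega-i\nu\,\partial_z\mu_q\,dz,\\&\mathcal H=e^{\nu\mu_q}\big(\mu_q+\nu\,q^{\bar z}\partial_{\bar z}\mu_q\big),\qquad\widetilde{\mathcal H}=2\nu\kappa\,e^{-\nu\mu_q}.\end{aligned}\tag{3.7}$$
These fields are holomorphic in $(q,\nu)$, including at $q=0$. There they reduce to the $A$-twist with $\int\widetilde{\mathcal H}\,\mathrm{vol}=4\pi\chi\nu$.

For $q=\epsilon\,\bar w\partial_{\bar w}$ the background is invariant under $\partial_\varphi$ and preserves two supercharges. In this case $\mu_q=\epsilon\cos\theta/f$, and at the poles
$$\mathcal H(p_1)=\frac\epsilon{n_1}e^{\nu\epsilon/n_1},\qquad\mathcal H(p_2)=-\frac\epsilon{n_2}e^{-\nu\epsilon/n_2}.\tag{3.8}$$
The usual $\Omega$-background is $\nu=0$.

### 3.4. The Torus

On the flat torus $z=x+iy$ with periods $2\pi$, the choice $u=e^{ikx}$ with $k\in\mathbb Z$ gives
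$$\zeta=(e^{ikx},1),\qquad A=\tfrac k2\,dz,\qquad\mathcal H=ik\,e^{ikx},\qquad\widetilde{\mathcal H}=-ik\,e^{-ikx}.\tag{3.9}$$
The Killing vector $\partial_y$ provides a second supercharge. For $k\neq0$ the relative phase of the two supercharge components winds around a cycle. This resembles the $R$-twisting of [17], although we will not need that interpretation.

## 4. $Q$-Exact Deformations

In this section we find the deformations that leave the partition function $Z$ unchanged. Treating the Killing spinor as a fixed supersymmetry ghost is a familiar device [12, 18]. It lets us work around an arbitrary curved background.

### 4.1. The Ward Identity

We assume that the theory couples to off-shell background supergravity with no anomalies in diffeomorphisms, frame rotations, $U(1)_R$ or local supersymmetry. We also assume that $Z$ is holomorphic in the complex background fields, so that it is invariant under complexified frame rotations and gauge transformations as well. If $Z$ has poles, our statements are identities between meromorphic functions.

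For now the graviphotons enter only through $\mathcal H$ and $\widetilde{\mathcal H}$. Central charges are included in section 6.1. Any further discrete data, such as roots of the $R$-symmetry bundle for fractional charges, are carried along each deformation.

Let $B$ denote the bosonic supergravity fields, and let $\psi_\pm,\widetilde\psi_\pm$ be the gravitino one-forms of $R$-charge $+1$ and $-1$. Let $\delta$ be the local supersymmetry transformation with commuting parameter $\zeta$ and with $\widetilde\zeta=0$. We use three of its properties, which follow by dimensional reduction from new minimal supergravity [19]; see [12] for the algebra in this form.

1.) Up to terms quadratic in the fermions, $\delta\widetilde\psi=0$, and $\delta\psi=0$ is the Killing spinor equation (2.1).

2.) At linear order, $\delta B$ involves only $\widetilde\psi$. The universal rule $\delta e^a\propto\zeta\gamma^a\widetilde\psi$ reads
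$$\delta e^1=c_+\,\zeta_+\widetilde\psi_+,\qquad\delta e^{\bar1}=c_-\,\zeta_-\widetilde\psi_-,\tag{4.1}$$
with non-zero constants $c_\pm$.

3.) $\delta^2=0$, because every parameter in the commutator of two supersymmetries is bilinear in $\zeta$ and $\widetilde\zeta$.

Expand around a supersymmetric background, with $\psi=0$ and to first order in an arbitrary smooth $\widetilde\psi$. The equation $\delta^2\psi=0$ says that $\delta B$ solves the linearization of (2.1) at fixed $\zeta$. In the Ward identity $\delta Z=0$, the terms containing $\delta\psi$ and $\delta\widetilde\psi$ vanish at this order. What remains is
$$\int_\Sigma\delta B\cdot\frac{\delta Z}{\delta B}=0.\tag{4.2}$$

### 4.2. Finite Deformations

Consider a smooth path of backgrounds $B_t$ with real metrics. We call it *$Q$-exact* if $\zeta$ is constant along it and
$$\dot e^1=\zeta_+\,\xi_+,\qquad\dot e^{\bar1}=\zeta_-\,\xi_-\tag{4.3}$$
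for smooth one-forms $\xi_\pm$. The frame may differ from a real one by a complex rotation.

Choose $\widetilde\psi_\pm=\xi_\pm/c_\pm$. Then $\dot B$ and $\delta B$ have the same frame components, and both solve the linearized Killing spinor equation at fixed $\zeta$. On the dense set where $\zeta_+\zeta_-\neq0$, equations (2.6) and (2.7) determine $A,\mathcal H,\widetilde{\mathcal H}$ from the frame and $\zeta$. Hence $\dot B=\delta B$ everywhere. By (4.2), $Z$ is constant along the path.

We call two backgrounds *equivalent* if they are related by $Q$-exact paths, orientation-preserving diffeomorphisms, and complexified frame rotations and gauge transformations. Equivalent backgrounds have the same partition function.

The $A$-twist is special, because it automatically has a second supercharge. Together the two supercharges make all metric deformations exact, as well as all deformations of $\widetilde{\mathcal H}$ at fixed flux [9, 10]. This gives the first row of the table.

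## 5. The Moduli Space

Two backgrounds related by (2.10) are joined by the path
$$e^1_t=e^{ta}e^1,\qquad e^{\bar1}_t=e^{tb}e^{\bar1},\qquad 0\leq t\leq1,\tag{5.1}$$
at fixed $\zeta$. By section 2.5, every point of this path is a background with a real metric. The path satisfies (4.3) when $a/\zeta_+$ and $b/\zeta_-$ are smooth. Therefore
$$[a]_+=0\ \text{ and }\ [b]_-=0\quad\Longrightarrow\quad\text{the two backgrounds are equivalent}.\tag{5.2}$$

### 5.1. The Anti-Twist (Bis)

Take any anti-twisted background. By uniformization, choose $w$ with $p_1$ at $0$ and $p_2$ at $\infty$. The metric is then conformal to (3.2), and $\alpha=e^a\alpha_0$, $\beta=e^b\beta_0$. The zeros are simple, so the jets are just the values $a(p_1)$ and $b(p_2)$. Define
$$\log R=\frac{a(p_1)+b(p_2)}2,\qquad\lambda=\exp\frac{a(p_1)-b(p_2)}2.\tag{5.3}$$

Both quantities are unchanged by $(a,b)\to(a+2\pi i,b-2\pi i)$, and they determine the jets up to this shift. The remaining freedom is $w\to cw$. It multiplies $\alpha_0$ by a positive function equal to one at $p_1$, and $\beta_0$ by a positive function equal to one at $p_2$. So (5.3) does not depend on any choices.

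The model (3.4) has these same jets. By (5.2), the background is equivalent to it.

For real $\log R$, the background $(R\lambda\,\alpha_0,\,R\lambda^{-1}\beta_0)$ lies in the same class. On the smooth sphere it is the round background of radius $R$, with a constant axial rotation $\lambda$. Equation (1.1) follows from (3.5). It determines only $R^2$, while the branch of $\log R$ records how the phase of $u$ winds between the poles.

### 5.2. The Twist (Bis)

Take any twisted background and choose $w$ so that $\zeta_-$ vanishes at $w=0$. If there is only one cone point, we put it there. By (2.9), $\zeta_-$ has the same zeros, with the same orders, as some vector field
$$q_0=(\epsilon_0\bar w+c\,\bar w^2)\,\partial_{\bar w}\neq0,\tag{5.4}$$
where $c=0$ if $w=\infty$ is a cone point. Comparing with $B(q_0,0)$, we can write $\beta=2e^b\,d\bar z/q_0^{\bar z}$.

The space of jets at $P_-$ is two-dimensional, and $[1]_-$ and $[\mu_{q_0}]_-$ form a basis of it:

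- For $\epsilon_0\neq0$ the zeros are simple, and $\mu_{q_0}$ takes the distinct values $\epsilon_0/n_1$ and $-\epsilon_0/n_2$ at them.
- For $\epsilon_0=0$ the zero is double, the jets are spanned by $1$ and $\bar w$, and $[\mu_{q_0}]_-=c\,(1+1/n_1)\,\bar w$.

Hence $[b]_-=[c_0-\nu_0\mu_{q_0}]_-$ for constants $c_0,\nu_0$. Set $q=e^{-c_0}q_0$ and $\nu=e^{c_0}\nu_0$, so that $\nu\mu_q=\nu_0\mu_{q_0}$. Since $P_+$ is empty, (5.2) shows that the background is equivalent to $B(q,\nu)$.

The pair $(q,\nu)$ does not depend on the normalization of $q_0$ or on the branch of $b$. A change of $w$ changes the reference metric by a Weyl factor. This shifts $\mu_q$ by a multiple of $q$ and leaves its jet alone. So $\nu$ is an invariant, and $q$ is defined up to the conformal automorphisms of the orbifold.

The orbits of non-zero $q$ are labelled by the coefficient $\epsilon$ of $\bar w\partial_{\bar w}$. Indeed, if $\epsilon\neq0$ we can move the second zero to infinity, and if $\epsilon=0$ we can rescale $c$ to one. When $n_1=n_2$ the two poles can be exchanged, which identifies $\epsilon$ with $-\epsilon$.

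It remains to relate $\epsilon=0$ to the $A$-twist. For a double zero, the backgrounds $B(tq,\nu)$ with $t\neq0$ are all equivalent. By (3.7) they converge smoothly to $B(0,\nu)$ as $t\to0$. They therefore have the same partition function as this $A$-twisted background, and we identify the two classes.

Every twisted background is thus represented by $B(\epsilon\,\bar w\partial_{\bar w},\nu)$ with $(\epsilon,\nu)\in\mathbb C^2$.

### 5.3. The Torus (Bis)

Since $\zeta_\pm$ have no zeros, any path $(\alpha_t,\beta_t)$ of backgrounds is $Q$-exact: keep $\zeta$ fixed and use the frame $e^1_t=\alpha_t/u_0$, $e^{\bar1}_t=u_0\beta_t$.

The space of metrics is convex, so only the homotopy class of the nowhere vanishing form $\mathrm{Re}\,\alpha$ matters. Its winding numbers relative to a translation-invariant form define an element of $H^1(T^2,\mathbb Z)$. Diffeomorphisms act on this element through $SL(2,\mathbb Z)$, and the orbits are labelled by the greatest common divisor $k\geq0$ of the two winding numbers. Each background is therefore equivalent to exactly one model (3.9) with $k\geq0$.

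### 5.4. No Further Identifications

We now check that $Q$-exact paths on $S^2(n_1,n_2)$ cannot change the moduli. Along such a path the zeros of $\zeta$ are fixed, and
$$\dot\alpha=\zeta_-\xi_+,\qquad\dot\beta=\zeta_+\xi_-\tag{5.5}$$
are smooth. The residues of $\alpha$ and $\beta$ are limits of integrals around small loops, so they are constant. In terms of the moduli they are
$$\begin{array}{ll}\text{anti-twist:}&-2iR\lambda,\quad-2iR/\lambda,\\[2pt]\text{twist, simple zeros:}&2\epsilon^{-1}e^{-\nu\epsilon/n_1},\quad-2\epsilon^{-1}e^{\nu\epsilon/n_2},\\[2pt]\text{twist, double zero:}&-2\nu\,(1+1/n_1).\end{array}\tag{5.6}$$
In each case the residues determine the moduli up to a discrete ambiguity. The moduli vary continuously along the path, because the uniformizing coordinate depends continuously on the metric [20]. Hence they are constant.

This establishes the table. On the models (3.4) and (3.7) the metric is fixed and the other fields are holomorphic in the moduli. It follows that $Z$ is holomorphic on the moduli space.

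## 6. Background Multiplets and Partition Functions

### 6.1. Vector and Twisted Chiral Multiplets

Consider an Abelian background vector multiplet $(v,\sigma,\widetilde\sigma,\mathsf D)$ on $S^2(n_1,n_2)$. It is supersymmetric when the gaugino variations in (A.3) vanish. This requires $\sigma$ to be admissible at $P_-$ and $\widetilde\sigma$ at $P_+$. Eliminating $\mathsf D$ between the two equations gives
$$d\mathcal A=0,\qquad\mathcal A=v-\tfrac i2\big(\sigma\beta+\widetilde\sigma\alpha\big).\tag{6.1}$$
Conversely, under these conditions (A.3) determines a smooth $\mathsf D$.

A supersymmetric vector multiplet is thus a flat connection with poles at the zeros of $\zeta_\pm$. A central charge is the special case of constant $\sigma$ and $\widetilde\sigma$. For simple zeros, Stokes' theorem and (2.8) give the flux
$$\mathfrak n=\frac1{2\pi}\int dv=\sum_{p\in P_+}\frac{\widetilde\sigma(p)}{n_p\widetilde{\mathcal H}(p)}-\sum_{p\in P_-}\frac{\sigma(p)}{n_p\mathcal H(p)}.\tag{6.2}$$

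The argument of section 4 applies with the gaugini $\widetilde\Lambda_\pm$ as additional sources. By (A.3), they shift $\sigma$ by any smooth multiple of $\zeta_-$, and $\widetilde\sigma$ by any smooth multiple of $\zeta_+$. The gravitini do not shift these scalars. The variations of $v$ and $\mathsf D$ are then fixed by supersymmetry, up to a complexified gauge transformation.

On a given bundle, $Z$ therefore depends on the multiplet only through $[\sigma]_-$ and $[\widetilde\sigma]_+$. In the same way, (A.4) shows that twisted chiral couplings $\tau,\widetilde\tau$ enter only through $[\tau]_-$ and $[\widetilde\tau]_+$.

### 6.2. The Sphere Without $R$-Symmetry Flux

Take any background with $m=0$ on the smooth sphere. We may replace it by the model (3.4), and replace the masses and couplings by the constants $\sigma(p_2),\tau(p_2),\widetilde\sigma(p_1),\widetilde\tau(p_1)$.

Hold the couplings and the ratios in (6.2) fixed. The partition function is then holomorphic in $\log R$, and for real $\log R$ it is that of the round sphere. Hence *on every such background, $Z$ is the analytic continuation in $\log R$ of the round-sphere partition function.*

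In particular, the gauge theory formulas of [1, 2] hold for arbitrary metrics, which extends the squashing independence of [3]. Similarly, any result obtained on a symmetric spindle, such as those of [7], holds on all backgrounds with the same moduli and jets.

### 6.3. The Free Chiral Multiplet

Finally, consider a chiral multiplet of $R$-charge $r$ and unit flavor charge on the smooth sphere, with two simple zeros $p_1,p_2$. Let $(\sigma_p,\mathcal H_p)$ denote the values of $(\sigma,\mathcal H)$ if $p\in P_-$ and of $(\widetilde\sigma,\widetilde{\mathcal H})$ if $p\in P_+$. Define
$$x_i=\frac r2+\frac{\sigma_{p_i}}{\mathcal H_{p_i}}.\tag{6.3}$$
By (6.2), $x_1-x_2=\mathfrak n$ for the anti-twist and $x_1+x_2=r-\mathfrak n$ for the twist.

We use two known results, which hold up to local counterterms and a flux-dependent sign. On the round unit sphere, $Z=\Gamma(x_1)/\Gamma(1-x_2)$ [1, 2]. On the $\Omega$-background with $\nu=0$, $Z=\epsilon^{x_1+x_2-1}\,\Gamma(x_1)/\Gamma(1-x_2)$ [4].

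To move away from these loci we use the locality of the super-Weyl anomaly, as in [14]. By (A.6) it is enough to treat $r=0$. Let $b$ be real and locally constant near the zeros, and rescale
$$e^{\bar1}\to e^be^{\bar1},\qquad\sigma\to e^{-b}\sigma,\qquad\mathsf D\to e^{-b}\mathsf D\tag{6.4}$$
at fixed $e^1,\zeta,v,\widetilde\sigma$. This preserves $\mathcal A$ and the $x_i$. By (2.7) it sends
$$\mathcal H\to e^{-b}\mathcal H,\qquad\widetilde{\mathcal H}\to\widetilde{\mathcal H}+2G_b,\qquad G_b=u^{-1}D_1b.$$

By (2.6), the connections in the fermion kinetic terms are unchanged. The action (A.5) is therefore invariant, once $\widetilde\psi_+$ and $\widetilde F$ are multiplied by $e^{-b}$. For infinitesimal $b$, the variation of $Z$ is then a local anomaly,
$$\delta\log Z=\int\mathrm{vol}\,\big(b\,X+G_b\,X'\big).\tag{6.5}$$
By dimensional analysis and axial charge, $X'$ is a universal linear combination of $\sigma$ and $\mathcal H$.

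If $b$ is supported away from the zeros, the deformation is $Q$-exact and (6.5) must vanish. This forces $X=D_1(X'/u)$. The integrand of (6.5) is then proportional to $d(bX'\beta)$, and (2.8) gives
$$\delta\log Z=\sum_{p\in P_-}b(p)\,(c_1x_p+c_2)\tag{6.6}$$
with universal constants $c_1,c_2$.

On the $\Omega$-background, a constant $b$ sends $\epsilon\to e^{-b}\epsilon$. The known result then fixes $c_1=-1$ and $c_2=\frac12$. Parity gives the same answer at $P_+$. Since $\delta\log\mathcal H_p=-b(p)$ and $Z$ is holomorphic, we obtain $\partial\log Z/\partial\log\mathcal H_p=x_p-\frac12$ at fixed $x_i$.

Integrating with the help of (3.5) and (3.8), we find, for an arbitrary metric,
$$Z_{\text{anti-twist}}=R^{1-x_1-x_2}\,\lambda^{x_2-x_1}\,\frac{\Gamma(x_1)}{\Gamma(1-x_2)},\qquad Z_{\text{twist}}=\epsilon^{x_1+x_2-1}\,e^{\nu\epsilon(x_1-x_2)}\,\frac{\Gamma(x_1)}{\Gamma(1-x_2)}.\tag{6.7}$$
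Both expressions depend on both moduli, and the first also detects the branch of $\log R$. The moduli spaces of the smooth sphere therefore cannot be made smaller for a general theory.

There are three checks of (6.7):

- Without a twisted mass, $Z_{\text{anti-twist}}\propto R^{1-r}=R^{c/3}$, as the conformal anomaly requires.
- $Z_{\text{twist}}$ is invariant under $(\epsilon,x_1,x_2)\to(-\epsilon,x_2,x_1)$, by the reflection formula for $\Gamma$. As $\epsilon\to0$ with $\epsilon x_1\to\sigma$, it has the finite limit $\sigma^{r-\mathfrak n-1}e^{2\nu\sigma}$.
- The poles can be located for any metric without using the Ward identity. For $r=0$, (A.7) shows that a supersymmetric zero mode obeys $(d+i\mathcal A)\widetilde\phi=0$. Near $p_i$ it behaves as $z^{-x_i}$ or $\bar z^{-x_i}$. Since $\mathcal A$ is flat on the twice-punctured sphere, a smooth solution exists exactly when $x_1$ and $x_2$ are both non-positive integers. These are the poles of (6.7).

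## Appendix A. Conventions

We follow the conventions of [9]. On a field of spin $s$ and $R$-charge $r$,
$$D_\mu=\partial_\mu-is\omega_\mu-irA_\mu,\qquad\omega_z=-i\partial_z\log\rho,\qquad\omega_{\bar z}=i\partial_{\bar z}\log\rho.\tag{A.1}$$
Frame components are $D_1=\rho^{-1}D_z$ and $D_{\bar1}=\rho^{-1}D_{\bar z}$. The spinors $\zeta_\mp$ have spin $\pm\frac12$. We also have
$$\mathrm{vol}=\tfrac i2\,e^1\wedge e^{\bar1},\qquad\kappa=-2\rho^{-2}\partial_z\partial_{\bar z}\log\rho^2,\qquad K^1=2K_{\bar1},\qquad K^{\bar1}=2K_1.\tag{A.2}$$

The following formulas are taken from section 6 of [9], with $\widetilde\zeta=0$. For an Abelian vector multiplet with $dv=f_{1\bar1}\,e^1\wedge e^{\bar1}$,
$$\begin{aligned}&\delta\sigma=2\zeta_-\widetilde\Lambda_+,\qquad\delta\widetilde\sigma=-2\zeta_+\widetilde\Lambda_-,\\&\delta\Lambda_-=i\zeta_-\big(\mathsf D+2if_{1\bar1}+\widetilde{\mathcal H}\sigma\big)+2i\zeta_+D_1\sigma,\\&\delta\Lambda_+=i\zeta_+\big(\mathsf D-2if_{1\bar1}+\mathcal H\widetilde\sigma\big)+2i\zeta_-D_{\bar1}\widetilde\sigma.\end{aligned}\tag{A.3}$$
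For twisted chiral and twisted antichiral multiplets,
$$\begin{aligned}\delta\tau&=-\sqrt2\,\zeta_-\widetilde\eta_+,&\delta\eta_-&=\sqrt2\,\big(\zeta_-G+2i\zeta_+D_1\tau\big),\\\delta\widetilde\tau&=-\sqrt2\,\zeta_+\widetilde\eta_-,&\delta\eta_+&=\sqrt2\,\big(\zeta_+\widetilde G-2i\zeta_-D_{\bar1}\widetilde\tau\big).\end{aligned}\tag{A.4}$$

A chiral multiplet with $r=0$ and unit flavor charge has the Lagrangian
$$\begin{aligned}\mathscr L={}&2D_1\widetilde\phi\,D_{\bar1}\phi+2D_{\bar1}\widetilde\phi\,D_1\phi+(\mathsf D+\sigma\widetilde\sigma)\widetilde\phi\phi-\widetilde FF\\&+i\widetilde\psi_+\big(2D_1\psi_+-\widetilde\sigma\psi_-\big)-i\widetilde\psi_-\big(2D_{\bar1}\psi_--\sigma\psi_+\big).\end{aligned}\tag{A.5}$$
Here and in section 6.3, $\psi_\pm$ and $\widetilde\psi_\pm$ are the matter fermions, and $\psi_\pm$ has $R$-charge $-1$. A general $R$-charge is obtained by the shifts
$$v\to v+rA,\qquad\sigma\to\sigma+\tfrac r2\mathcal H,\qquad\widetilde\sigma\to\widetilde\sigma+\tfrac r2\widetilde{\mathcal H},\qquad\mathsf D\to\mathsf D+\tfrac r2\kappa,\tag{A.6}$$
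which preserve the supersymmetry of the vector multiplet. For $r=0$, the antichiral fermions transform as
$$\delta\widetilde\psi_-=-i\sqrt2\,\big(\zeta_-\widetilde\sigma+2\zeta_+D_1\big)\widetilde\phi,\qquad\delta\widetilde\psi_+=-i\sqrt2\,\big(\zeta_+\sigma+2\zeta_-D_{\bar1}\big)\widetilde\phi.\tag{A.7}$$
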